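\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb P^2}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{Lelong numbers on $\mathbb P^2$ and cubic curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ki\c{s}isel and Yazici proved that the points where a positive closed $(1,1)$ current of unit mass on $\PP$ has Lelong number greater than $\frac13$ lie on a cubic, with at most two exceptions. We give a short proof by counting the quartics through twelve points. A separate argument gives a curve of degree $d$ and at most one exception for the threshold $\frac{2}{d+3}$.
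\end{abstract}
\maketitle

\section{Introduction}

Throughout, $T$ is a positive closed $(1,1)$ current on $\PP$ whose mass $\|T\|=\int_{\PP}T\wedge\omega$ with respect to the Fubini--Study form equals $1$. We write $\nu(T,x)$ for its Lelong number at $x$. With our normalizations, the current of integration $[C]$ along a curve has mass $\deg C$ and Lelong number $1$ at the smooth points of $C$. For $\alpha>0$ put
\[
E_\alpha(T)=\{x\in\PP:\nu(T,x)\geq\alpha\},\qquad V_\alpha(T)=\{x\in\PP:\nu(T,x)>\alpha\}.
\]
By the theorems of Siu \cite{Siu} and Chow, $E_\alpha(T)$ is a finite union of points and algebraic curves.

Coman \cite{Com} showed that, apart from at most one point, $V_\alpha(T)$ lies on a line when $\alpha\geq\frac12$ and on a conic when $\alpha\geq\frac25$. Related results can be found in \cite{CT,Hef1,Hef2}. Our purpose is to give a simple proof of the theorem for cubics, which is due to Ki\c{s}isel and Yazici. Curves are allowed to be reducible.

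\begin{thm}[Theorem 1.1 in \cite{KY}]\label{main}
For $\alpha\geq\frac13$, at least one of the following holds:
\begin{itemize}
\item there is a conic $C$ with $|V_\alpha(T)\setminus C|\leq1$;
\item $V_\alpha(T)$ is finite, and there is a cubic $C$ with $|V_\alpha(T)\setminus C|\leq2$.
\end{itemize}
\end{thm}

As in \cite{Com,KY}, we start from an inequality of Coman. It implies that two quartics without a common component cannot share twelve points of $V_\alpha(T)$. The proof in \cite{KY}, which is the only earlier one we know, takes twelve \emph{arbitrary} points of $V_\alpha(T)$ and goes through their possible configurations. It uses sextics with six double points in some cases and quartics in others. We observe that quartics work under three mild conditions on the twelve points (Lemma \ref{quartic}), and that the points can be \emph{chosen} to satisfy these conditions (Lemma \ref{choice}). This removes the classification of configurations and the sextics. Demailly's regularization, Noether's $AF+BG$ theorem and Coman's theorem on conics are not needed either.

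The proof of Theorem \ref{main} is complete at the end of Section 3. In Section 4 we add the following result, by a separate argument based on Nadel's vanishing theorem.

\begin{thm}\label{general}
If $d\geq1$ is an integer and $\alpha\geq\frac2{d+3}$, then $|V_\alpha(T)\setminus C|\leq1$ for some curve $C$ of degree $d$.
\end{thm}

In \cite{KY2}, Ki\c{s}isel and Yazici obtain the threshold $\frac3{d+5}$ with two exceptional points, by an induction that starts from \cite{Com,KY}. They ask whether that threshold can be lowered to $\frac2{d+3}$. Theorem \ref{general} shows that it can.

\section{Preliminaries}

A curve of degree $d$ is the zero set of a nonzero homogeneous polynomial (a form) of degree $d$, and we use one letter for both. For $S\subset\PP$, let $m_j(S)$ be the largest number of points of $S$ on a curve of degree $j$, and let $\X_d(S)$ be the space of forms of degree $d$ vanishing on $S$. Thus
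\[
\dim\X_d(S)\geq\binom{d+2}2-|S|.
\]
We say that $\X_d(S)$ \emph{has no fixed curve} if it is nonzero and its members have no nonconstant common factor. A generic member is then coprime to any given nonzero form, because each irreducible factor of that form excludes only a proper subspace. In particular, $\X_d(S)$ contains two coprime forms, and B\'ezout's theorem gives
\begin{equation}\label{bez}
m_j(S)\leq jd\qquad\text{for all } j\geq1.
\end{equation}

The line arrangements used in \cite{Com,KY,KY2} show that the thresholds above are optimal.

\begin{ex}
Let $T=\frac1n\sum_{i=1}^n[L_i]$ for $n$ generic lines. Each line carries $n-1$ nodes of the arrangement, and $\nu(T,\cdot)=\frac2n$ at the nodes. If $n=d+3$, a curve of degree $d$ missing at most two nodes would contain all but at most one of the lines, which is impossible. If $n=d+2$, a curve of degree $d$ through all the nodes would contain all the lines. So the exceptional point in Theorem \ref{general} is needed as well.
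\end{ex}

Two facts about a positive closed $(1,1)$ current $R$ on $\PP$ will be used. The first is Siu's theorem \cite{Siu}: for $\beta>0$ the set $E_\beta(R)$ is algebraic of dimension at most $1$, and $R-\beta[C]$ is positive for every reduced curve $C\subset E_\beta(R)$. The second is a special case of Coman's inequality.

\begin{pro}[see Proposition 2.1 in \cite{Com}]\label{coman}
If $S$ is finite and $\X_d(S)$ has no fixed curve, then
\[
\sum_{x\in S}\nu(R,x)\leq d\,\|R\|.
\]
In particular, $\nu(R,x)\leq\|R\|$ for every $x$.
\end{pro}

\begin{proof}
Choose an affine chart $\mathbb C^2\supset S$. The cited result gives $\sum_{x\in S}\nu(R,x)\leq\gamma\|R\|$ whenever there is a plurisubharmonic function $u$ on $\mathbb C^2$, locally bounded off a finite set, with $u(z)\leq\gamma\log\|z\|+O(1)$ at infinity and $u(z)\leq\log\|z-x\|+O(1)$ near each $x\in S$. Take $\gamma=d$ and $u=\frac12\log(|P|^2+|Q|^2)$, where $P,Q\in\X_d(S)$ are coprime.
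\end{proof}

The next lemma is classical; for (c), compare \cite[Corollary V.4.4]{Har}. Four points are \emph{in general position} if no three of them are collinear.

\begin{lem}\label{classical}
Let $Z\subset\PP$.
\begin{itemize}
\item[(a)] If $Z$ consists of four points in general position, then $\X_2(Z)$ has dimension $2$ and no fixed curve.
\item[(b)] If $Z$ contains no four points in general position, then $|Z\setminus L|\leq1$ for some line $L$.
\item[(c)] If $|Z|=8$, $m_1(Z)\leq3$ and $m_2(Z)\leq6$, then $\dim\X_3(Z)=2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Any three of the points lie on a pair of lines missing the fourth, so the four linear conditions are independent. Two different pairs of lines through $Z$ are coprime.

(b) We may assume that $|Z|\geq4$, so some line $L$ contains three points of $Z$. If $p,q\in Z\setminus L$ were distinct, two of those three points would lie off the line $pq$. Together with $p$ and $q$ they would be in general position.

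(c) It is enough to find, for each $x\in Z$, a cubic through $Z\setminus\{x\}$ that misses $x$. Fix $y\in Z\setminus\{x\}$. For each of the other six points $z$, let $L_z$ be the line $yz$ and let $Q_z$ be a conic through $Z\setminus\{x,y,z\}$. Since $m_1(Z)\leq3$, we have $x\in L_z$ for at most one $z$. Also $x\in Q_z$ for at most one $z$: two such conics share five points, no four collinear, so they coincide and contain seven points of $Z$. Hence one of the cubics $L_zQ_z$ misses $x$.
\end{proof}

\section{Proof of the Main Result}

\begin{lem}\label{quartic}
Suppose that $S\subset\PP$ satisfies
\begin{equation}\label{good}
|S|=12,\qquad m_1(S)\leq4,\qquad m_2(S)\leq8,\qquad m_3(S)\leq11.
\end{equation}
Then $\X_4(S)$ has no fixed curve.
\end{lem}

\begin{proof}
We have $\dim\X_4(S)\geq15-12=3$. Suppose that the greatest common divisor $F$ of this space is nonconstant. Then $\deg F=4-k$ with $k\in\{1,2,3\}$, and
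\[
\X_4(S)=F\cdot\X_k(Z),\qquad\text{where } Z=S\setminus F.
\]
So $\X_k(Z)$ has dimension at least $3$ and no fixed curve, and $m_j(Z)\leq jk$ by \eqref{bez}. By \eqref{good}, $Z$ has at least $1$, $4$ or $8$ points when $k=1$, $2$ or $3$, respectively. In each case $\dim\X_k(Z)\leq2$. This is clear for $k=1$, and follows from Lemma \ref{classical}(a) for $k=2$ and from Lemma \ref{classical}(c) for $k=3$. This is a contradiction.
\end{proof}

\begin{lem}\label{choice}
If every cubic misses at least three points of a set $V\subset\PP$, then some $S\subset V$ satisfies \eqref{good}.
\end{lem}

\begin{proof}
\textbf{Case 1.} Some conic $C$ contains a set $A$ of eight points of $V$, no five of them collinear.

Every line misses at least three points of $V\setminus C$. By Lemma \ref{classical}(b), there is a set $B\subset V\setminus C$ of four points in general position. Let $S=A\cup B$.

A line contained in $C$ has at most $4$ points of $S$, and any other line has at most $2+2$. Hence $m_1(S)\leq4$, and a pair of lines contains at most $8$ points of $S$. The conic $C$ contains exactly $8$, and any other irreducible conic contains at most $4+4$. Hence $m_2(S)\leq8$. Finally, $C$ is either irreducible or a pair of lines with four points of $A$ on each. By B\'ezout's theorem, a cubic through $A$ is the union of $C$ and a line, so it cannot contain $B$.

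\textbf{Case 2.} There is no such conic.

Now every $S\subset V$ with $m_1(S)\leq4$ has $m_2(S)\leq7$. So we only need twelve points, no five collinear, that do not lie on a cubic.

Suppose first that no five points of $V$ are collinear. As $\X_3(V)=0$, we can pick ten points of $V$ in turn, each lowering the dimension of the space of cubics through the previous ones. These ten points lie on no cubic. Since any nine points do lie on a cubic, $|V|\geq12$, and we add any two further points.

Suppose next that a line $L$ contains five points of $V$. No other line $L'$ does, since four points on each of $L\setminus L'$ and $L'\setminus L$ would put us in Case 1. Moreover $|V\setminus L|\geq8$, because $L$ together with any five points lies in a cubic. Let $S$ consist of four points of $V\cap L$ and eight points of $V\setminus L$. Then $m_1(S)\leq4$. A cubic through $S$ would be the union of $L$ and a conic through the other eight points, contrary to $m_2(S)\leq7$.
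\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $V=V_\alpha(T)$. If every cubic missed at least three points of $V$, Lemmas \ref{choice} and \ref{quartic} would give a set $S\subset V$ of twelve points such that $\X_4(S)$ has no fixed curve. Proposition \ref{coman} would then yield
\[
4\leq12\alpha<\sum_{x\in S}\nu(T,x)\leq4.
\]
Therefore $|V\setminus C|\leq2$ for some cubic $C$. This proves the theorem when $V$ is finite.

When $V$ is infinite, we argue essentially as in \cite{Com,KY}. By Siu's theorem, some irreducible curve $\Gamma\subset E_{1/3}(T)$ contains infinitely many points of $V$, and $R=T-\frac13[\Gamma]$ is a positive current of mass $1-\frac13\deg\Gamma$. One of these points is a smooth point of $\Gamma$, and there $R$ has positive Lelong number. Thus $R\neq0$ and $\deg\Gamma\leq2$. Note that $\nu(R,x)>\frac13$ for all $x\in V\setminus\Gamma$.

If $\Gamma$ is a conic, then $\|R\|=\frac13$, so $V\subset\Gamma$. If $\Gamma$ is a line, then $\|R\|=\frac23$. By Lemma \ref{classical}(a) and Proposition \ref{coman}, the Lelong numbers of $R$ at four points in general position add up to at most $\frac43$, so $V\setminus\Gamma$ contains no such four points. Lemma \ref{classical}(b) now gives a line $L$ with $|V\setminus(\Gamma\cup L)|\leq1$.
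\end{proof}

\section{Curves of Arbitrary Degree}

We turn to Theorem \ref{general}. The use of $L^2$ estimates and vanishing theorems to find hypersurfaces through very singular points goes back to Bombieri \cite{Bom}, Skoda \cite{Sk} and Esnault--Viehweg \cite{EV}. The step below that uses an isolated point is standard. What we add is the treatment of the case with no isolated point.

Let $\Theta=\|\Theta\|\,\omega+\frac i\pi\partial\bar\partial\varphi$ be a positive closed current on $\PP$. Let $\mathcal I$ be the coherent ideal sheaf of holomorphic germs $f$ with $|f|^2e^{-2\varphi}$ locally integrable, and let $D$ be its zero set. Skoda's lemma and Nadel's theorem (\cite{Sk,Nad}; see \cite[Chapter 5]{Dem}) give, respectively,
\begin{equation}\label{nadel}
E_2(\Theta)\subset D\subset E_1(\Theta),\qquad\quad
H^1(\PP,\mathcal O(d)\otimes\mathcal I)=0\ \text{ if }\ \|\Theta\|<d+3.
\end{equation}
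We also recall that, by the genus formula and B\'ezout's theorem, the number of singular points of a reduced curve of degree $n$ with components of degrees $n_1,\dots,n_r$ is at most
\begin{equation}\label{sing}
\sum_i\binom{n_i-1}2+\sum_{i<j}n_in_j=\binom n2-(n-r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
For $d=1$, use Proposition \ref{coman} and Lemma \ref{classical}(a),(b). Let $d\geq2$, and suppose that every curve of degree $d$ misses at least two points of $V=V_\alpha(T)$. Choose a finite set $B\subset V$ with $\X_d(B)=0$, and for each $x\in B$ a finite set $B_x\subset V\setminus\{x\}$ with $\X_d(B_x)=0$. Every curve of degree $d$ misses at least two points of the finite set $S=B\cup\bigcup_xB_x$. We will contradict this by finding one that misses at most one.

Choose $c<d+3$ so that $\Theta=cT$ has Lelong number at least $2$ on $S$, and define $\mathcal I$ and $D$ as above. By \eqref{nadel}, $S\subset D$, and every section of $\mathcal O(d)\otimes\mathcal O/\mathcal I$ extends to a form of degree $d$. If $D$ has an isolated point $x$, we thus get a form of degree $d$ that is nonzero at $x$ and vanishes on $D\setminus\{x\}$, as required.

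Otherwise $D$ is a curve, which we take to be reduced, of degree $n$. By \eqref{nadel} and Siu's theorem, $R=\Theta-[D]$ is positive. Its mass is less than $d+3-n$, so $n\leq d+2$. Also $\nu(R,x)\geq1$ for $x\in S\setminus\Sing D$. If $n\leq d$, we are done.

\textbf{Case 1.} $n=d+2$. Then $\|R\|<1$, so $S\subset\Sing D$. By \eqref{sing}, $|S|\leq\binom{d+2}2$, and some curve of degree $d$ misses at most one point of $S$.

\textbf{Case 2.} $n=d+1$. Then $\|R\|<2$. By Proposition \ref{coman} and Lemma \ref{classical}(a),(b), we have $S\setminus\Sing D\subset L\cup\{p\}$ for some line $L$ and some $p\in D$.

If $D$ is not a union of lines, then $|\Sing D|<\binom{d+1}2$ by \eqref{sing}. So a curve $G$ of degree $d-1$ contains $\Sing D$, and $LG$ contains $S\setminus\{p\}$.

If $D$ is a union of lines, let $L'$ be one of them through $p$. The other $d$ lines meet in at most $\binom d2$ points, and a nonzero form $G$ of degree $d-2$ vanishes at all but at most one of these. Then $LL'G$ misses at most one point of $S$.
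\end{proof}

\begin{thebibliography}{99}

\bibitem{Bom} E. Bombieri, Algebraic values of meromorphic maps, \emph{Invent. Math.} 10 (1970), 267--287.

\bibitem{Com} D. Coman, Entire pluricomplex Green functions and Lelong numbers of projective currents, \emph{Proc. Amer. Math. Soc.} 134 (2006), 1927--1935.

\bibitem{CT} D. Coman and T. T. Truong, Geometric properties of upper level sets of Lelong numbers on projective spaces, \emph{Math. Ann.} 361 (2015), 981--994.

\bibitem{Dem} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem{EV} H. Esnault and E. Viehweg, Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points, \emph{Math. Ann.} 263 (1983), 75--86.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{Hef1} J. J. Heffers, A property of upper level sets of Lelong numbers of currents on $\mathbb P^2$, arXiv:1610.05265.

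\bibitem{Hef2} J. J. Heffers, On Lelong numbers of positive closed currents on $\mathbb P^n$, arXiv:1709.10502.

\bibitem{KY} A. U. \"O. Ki\c{s}isel and O. Yazici, Upper level sets of Lelong numbers on $\mathbb P^2$ and cubic curves, \emph{Math. Z.} 300 (2022), 2917--2930; arXiv:2105.06248.

\bibitem{KY2} A. U. \"O. Ki\c{s}isel and O. Yazici, Lelong numbers above an arbitrary bound and plane curves, arXiv:2611.24365.

\bibitem{Nad} A. M. Nadel, Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar curvature, \emph{Ann. of Math.} 132 (1990), 549--596.

\bibitem{Siu} Y.-T. Siu, Analyticity of sets associated to Lelong numbers and the extension of closed positive currents, \emph{Invent. Math.} 27 (1974), 53--156.

\bibitem{Sk} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$, \emph{Bull. Soc. Math. France} 100 (1972), 353--408.

\end{thebibliography}
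\end{document}
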